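\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sets}{\ensuremath{\mathbf{Set}}}
\newcommand{\theory}{\ensuremath{\mathbb{T}}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A SHORT PROOF OF COMPLETENESS FOR INFINITARY INTUITIONISTIC LOGIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
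\maketitle

\begin{abstract}
We give a short Henkin-style proof of Esp\'indola's theorem that, for a weakly (resp.\ strongly) compact cardinal $\kappa$, intuitionistic $\mathcal{L}_{\kappa,\kappa}$-theories of cardinality at most $\kappa$ (resp.\ of any cardinality) are complete for Kripke models. It rests on propositional compactness and on one lemma, proved by the pigeonhole principle and a single use of the transfinite transitivity rule. The completeness of $\kappa$-coherent logic and the infinitary Joyal theorem follow from the same argument. As an application we show that every inaccessible cardinal is a Heyting cardinal.
\end{abstract}

\tableofcontents

\section{Introduction}

The usual way to refute an unprovable intuitionistic sequent is to extend its antecedent to a prime theory, one that selects a disjunct from each of its disjunctions and a witness for each of its existential statements, and to use such theories as the nodes of a Kripke model. With infinite conjunctions the extension can no longer be made one choice at a time, because choices that are harmless at every earlier stage may become contradictory at a limit. The aim of this paper is to show that a counting argument overcomes this obstacle, after which the finitary proof goes through.

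Kripke's completeness theorem \cite{kripke} was proved with prime theories by Aczel \cite{aczel} and Thomason \cite{thomason}, following Henkin \cite{henkin}. Among infinitary logics, Karp \cite{karp} treated the classical ones, Nadel \cite{nadel} intuitionistic logic with countable connectives, and Makkai \cite{makkai} the regular fragment. Esp\'indola \cite{esp} introduced the transfinite transitivity rule and proved the theorem that concerns us (Theorem 3.2.1 there, Theorem \ref{main} below): for $\kappa$ weakly compact his calculus is Kripke complete for theories of cardinality at most $\kappa$, and for $\kappa$ strongly compact it is so for all theories. His proof embeds a syntactic category in a sheaf topos, extracts a Beth model, and takes colimits along its branches. Compactness then gives the completeness of $\kappa$-coherent logic. Kripke models on trees are reached through Morleyization, an infinitary form of Joyal's theorem and the Diaconescu cover.

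Parts of this route have since been reworked; see \cite{deligne} for a topos-theoretic form. Esp\'indola and Kanalas \cite{ek} construct models directly from a tree of covers of height $\kappa$, in which the requirements arising along a branch are scheduled by the canonical well-ordering of $\kappa\times\kappa$. Kanalas \cite{kanalas} obtains sheaf-valued models from Makkai's theorem. The closest work to ours is \cite{esplus}, on a stronger calculus over $\mathcal{L}_{\kappa^+,\kappa}$ and theories of cardinality at most $\kappa$. It uses prime filters in lattices of formulas and ends with the textbook Kripke construction. Its filters come from the same scheduled tree, by means of a rule for bars in trees of height $\kappa$, an existential formula being regarded as a join of $\kappa$ instances.

Our simplification is to reserve the witnesses of each existential formula in advance, and to order formulas so that a reserved variable stays out of the context until it is needed. No Henkin axiom $\exists\by\theta\to\theta[\bc/\by]$ is added; such axioms are not conservative in intuitionistic logic. This has two effects. First, the requirements to be met form a fixed set, and each needs attention at most once, so the pigeonhole principle replaces the schedule. Second, having witnesses becomes a propositional condition of length less than $\kappa$, so propositional compactness produces prime theories, in the weakly and the strongly compact case alike. The proof of Theorem \ref{main} uses no syntactic categories, sheaves, Beth models or Morleyization, and no earlier completeness theorem.

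Several ingredients are borrowed. Using transfinite transitivity to find a node in a tree of refinements that does not entail a given formula is Esp\'indola's idea, and so is the use of propositional compactness for prime filters in $\kappa$-distributive lattices (\cite[\S3.1]{esp}, \cite[\S2.1]{esplus}). Naming witnesses beforehand so as to reduce to propositional logic is standard in the classical finitary case \cite{barwise}. Branching on disjunctions and existential formulas as they become derivable is familiar from dynamical proofs \cite{clr}.

The paper has three parts. The rest of this one fixes the calculus. The second sets up Kripke models, filters and term structures. The third proves the completeness theorems. It then settles the question, raised in \cite[\S3.3]{esp}, of the strength of Heyting cardinals, and recovers the infinitary Joyal theorem.

\subsection{Infinitary first-order systems}

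Throughout, $\kappa$ is inaccessible, the case $\kappa=\omega$ being allowed, and \emph{small} means of cardinality less than $\kappa$. Signatures are many-sorted and have small arities. Formulas are built from atomic ones by $\to$, small conjunctions and disjunctions, and quantification over small blocks of variables. The empty conjunction is $\top$ and the empty disjunction is $\bot$. We identify formulas that differ in the names of bound variables, and substitution avoids capture. We write $\FV(\phi)$ for the set of free variables of $\phi$, and $\bx=\by$ for the conjunction of the componentwise equations. In a sequent $\phi\vdash_{\bx}\psi$ the context $\bx$ is a small set of variables containing $\FV(\phi)\cup\FV(\psi)$. Finally, $\gamma^\beta$ is the set of functions $\beta\to\gamma$.

\begin{defs}[\cite{esp}]
The calculus of \emph{$\kappa$-first-order logic} has the following axioms and rules.
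\begin{enumerate}
\item Identity, cut and substitution. The last passes from $\phi\vdash_{\bx}\psi$ to $\phi[\bt/\bx]\vdash_{\by}\psi[\bt/\bx]$ when $\by$ contains the variables of the terms $\bt$. In particular, contexts may be enlarged.
\item Equality: $\top\vdash_x x=x$ and $(\bx=\by)\wedge\phi\vdash_{\bz}\phi[\by/\bx]$.
\item The axioms and rules making small conjunctions infima, and small disjunctions suprema, for each relation $\vdash_{\bx}$.
\item The two-way rules
\[
\frac{\phi\wedge\psi\vdash_{\bx}\theta}{\phi\vdash_{\bx}\psi\to\theta}\qquad
\frac{\phi\vdash_{\bx\by}\psi}{\exists\by\phi\vdash_{\bx}\psi}\qquad
\frac{\phi\vdash_{\bx\by}\psi}{\phi\vdash_{\bx}\forall\by\psi}
\]
where $\by$ is disjoint from $\FV(\psi)$ in the second and from $\FV(\phi)$ in the third.
\item Transfinite transitivity, for each cardinal $\gamma<\kappa$: from
\begin{align*}
\phi_f&\vdash_{\FV(\phi_f)}\bigvee_{g\in\gamma^{\beta+1},\ g|_\beta=f}\exists\bx_g\,\phi_g &&(\beta<\gamma,\ f\in\gamma^\beta),\\
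\phi_f&\dashv\vdash_{\FV(\phi_f)}\bigwedge_{\alpha<\beta}\phi_{f|_\alpha} &&(\beta<\gamma\text{ a limit},\ f\in\gamma^\beta)
\end{align*}
infer
\[
\phi_\emptyset\vdash_{\FV(\phi_\emptyset)}\bigvee_{f\in\gamma^\gamma}\exists_{\beta<\gamma}\bx_{f|_{\beta+1}}\bigwedge_{\beta<\gamma}\phi_{f|_\beta}.
\]
In premises of the first kind, $\FV(\phi_g)$ must be the disjoint union of $\FV(\phi_f)$ and $\bx_g$. In those of the second kind, both sides must have the same free variables.
\end{enumerate}
\end{defs}

The rule for implication yields the distributive and Frobenius laws
\[
\phi\wedge\bigvee_i\theta_i\vdash_{\bx}\bigvee_i(\phi\wedge\theta_i),\qquad
\phi\wedge\exists\by\theta\vdash_{\bx}\exists\by(\phi\wedge\theta)\quad(\by\cap\bx=\emptyset).
\]
In \emph{$\kappa$-coherent logic} one omits $\to$ and $\forall$ and takes these two laws as axioms.

A \emph{theory} is a set of sequents. Its cardinality will count its sorts and symbols as well as its axioms; Remark \ref{signature} shows that for completeness it suffices to count the axioms.

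\subsection{Compact cardinals}

Weakly and strongly compact cardinals, among which we include $\omega$, are inaccessible. The only other fact we need about them is the propositional case of the compactness theorem for classical $\mathcal{L}_{\kappa,\kappa}$ \cite[Chapters 17 and 20]{jech}:

\begin{quote}
Let $\kappa$ be weakly (resp.\ strongly) compact, and let $S$ be a set of at most $\kappa$ (resp.\ any number of) propositional formulas, built with negation and small conjunctions and disjunctions. If every small subset of $S$ is satisfied by a two-valued assignment, then so is $S$.
\end{quote}

\section{Models and filters}

\subsection{Kripke models}

In a structure, equality is identity and sorts may be empty, as befits a calculus with contexts.

\begin{defs}
A \emph{Kripke model} is a tree $K$ together with a functor $k\mapsto M_k$ from $K$ to structures and homomorphisms. The relation $k\Vdash\theta$, for formulas with parameters in $M_k$, is defined recursively, parameters being carried to later nodes by the homomorphisms:
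\begin{enumerate}
\item $k$ forces an atomic formula if it is true in $M_k$;
\item $k$ forces a conjunction if it forces every conjunct, a disjunction if it forces some disjunct, and $\exists\by\theta$ if it forces $\theta(\ba)$ for some $\ba$ in $M_k$;
\item $k$ forces $\theta\to\eta$ if every $l\geq k$ that forces $\theta$ forces $\eta$;
\item $k$ forces $\forall\by\theta$ if every $l\geq k$ forces $\theta(\ba)$ for all $\ba$ in $M_l$.
\end{enumerate}
A sequent $\phi\vdash_{\bx}\psi$ is \emph{valid} if $k\Vdash\phi(\ba)$ implies $k\Vdash\psi(\ba)$ for all $k$ and all values $\ba$ of $\bx$ in $M_k$. A theory is \emph{complete} for a class of models if it proves every sequent that is valid in all its models in that class.
\end{defs}

\subsection{Filters of formulas}

Fix a theory \theory; ``provable'' will mean provable from \theory. Until the end of Section \ref{coherent} the logic may be either $\kappa$-first-order or $\kappa$-coherent, statements about $\to$ and $\forall$ being ignored in the second case. Put
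\[
\phi\leq\psi\quad\iff\quad\FV(\psi)\subseteq\FV(\phi)\ \text{ and }\ \phi\vdash_{\FV(\phi)}\psi\text{ is provable}.
\]
Since contexts may be enlarged, this is a preorder on all formulas, and small conjunctions are infima in it. Note that $\phi\leq(v=v)$ exactly when the variable $v$ is free in $\phi$.

\begin{defs}
A \emph{filter} is a set $\Gamma$ of formulas that is closed under small conjunctions and upward closed for $\leq$. Let $\FV(\Gamma)=\bigcup_{\theta\in\Gamma}\FV(\theta)$. A term or formula is \emph{over} $\Gamma$ if its free variables lie in $\FV(\Gamma)$. A filter is \emph{prime} if
\begin{enumerate}
\item whenever it contains $\bigvee_i\theta_i$, it contains some $\theta_i$;
\item whenever it contains $\exists\by\theta$, it contains $\theta[\bt/\by]$ for some terms $\bt$ over it.
\end{enumerate}
\end{defs}

A filter $\Gamma$ contains $\bz=\bz$ for every small $\bz\subseteq\FV(\Gamma)$. We write $\up p=\{\theta:p\leq\theta\}$ for the principal filter of $p$. The filter generated by $\Gamma$ and a formula $\chi$ is
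\[
\Gamma+\chi=\{\theta: p\wedge\chi\leq\theta\text{ for some }p\in\Gamma\},
\]
and $\FV(\Gamma+\chi)=\FV(\Gamma)\cup\FV(\chi)$.

\begin{lemma}\label{filters}
Let $\Gamma$ be a filter.
\begin{enumerate}[(a)]
\item If $\phi\vdash_{\bx}\psi$ is provable, $\bt$ is over $\Gamma$ and $\phi[\bt/\bx]\in\Gamma$, then $\psi[\bt/\bx]\in\Gamma$.
\item If $\theta$ is over $\Gamma$ and $\eta\in\Gamma+\theta$, then $(\theta\to\eta)\in\Gamma$.
\item If $\by$ is disjoint from $\FV(\Gamma)$ and $\theta\in\Gamma+(\by=\by)$, then $\forall\by\theta\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\bz$ is the set of variables of $\bt$, substitution gives $\phi[\bt/\bx]\wedge(\bz=\bz)\leq\psi[\bt/\bx]$.

(b) If $p\in\Gamma$ and $p\wedge\theta\leq\eta$, then $p\vdash_{\FV(p\wedge\theta)}\theta\to\eta$ is provable, and (a) applies.

(c) If $p\in\Gamma$ and $p\wedge(\by=\by)\leq\theta$, then $p\vdash_{\FV(p)\cup\by}\theta$ is provable, so $p\leq\forall\by\theta$.
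\end{proof}

\subsection{Term structures}

A filter $\Gamma$ determines a structure $M_\Gamma$. Its elements are the classes $[t]$ of terms over $\Gamma$, where $[s]=[t]$ if $(s=t)\in\Gamma$. Function symbols act on representatives, and $R([\bt])$ holds if $R(\bt)\in\Gamma$. This is well defined by the equality axioms, Lemma \ref{filters}(a) and closure under small conjunctions. An inclusion $\Gamma\subseteq\Delta$ induces a homomorphism $M_\Gamma\to M_\Delta$, $[t]\mapsto[t]$, functorially.

We evaluate formulas over $\Gamma$ by letting each variable $v$ denote $[v]$. Each term $t$ then denotes $[t]$, so $\theta[\bt/\by]$ says that $\theta$ holds of $[\bt]$. If $\Gamma$ is prime, the definitions and Lemma \ref{filters}(a) give, for formulas over $\Gamma$,
\begin{equation}\label{clauses}
\begin{aligned}
\theta\in\Gamma&\iff M_\Gamma\vDash\theta\qquad(\theta\text{ atomic}),\\
\textstyle\bigwedge_i\theta_i\in\Gamma&\iff\theta_i\in\Gamma\text{ for all }i,\\
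\textstyle\bigvee_i\theta_i\in\Gamma&\iff\theta_i\in\Gamma\text{ for some }i,\\
\exists\by\theta\in\Gamma&\iff\theta[\bt/\by]\in\Gamma\text{ for some }\bt\text{ over }\Gamma.
\end{aligned}
\end{equation}
Inductions on formulas will be on the ordinal depth of their connectives and quantifiers, which substitution does not change.

\section{Completeness}

\subsection{Prime filters and completeness of infinitary coherent logic}\label{coherent}

We first describe the requirements that a prime filter has to meet.

\begin{defs}
A \emph{task} is a formula of the form $\bigvee_i\theta_i$ or $\exists\by\theta$. A set $E$ of tasks is \emph{named} by choosing pairwise disjoint blocks of variables $\bc_e$, for $e\in E$, as follows.
\begin{enumerate}
\item If $e$ is $\bigvee_i\theta_i$, then $\bc_e$ is empty. The \emph{solutions} of $e$ are the $\theta_i$.
\item If $e$ is $\exists\by\theta$, then $\bc_e$ consists of distinct variables matching $\by$ in length and sorts. The only \emph{solution} of $e$ is $\theta[\bc_e/\by]\wedge(\bc_e=\bc_e)$.
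\end{enumerate}
A formula $p$ \emph{solves} $e$ if $p\leq a$ for some solution $a$ of $e$. The task $e$ is \emph{pending} at $p$ if $p\leq e$ and $p$ does not solve $e$.
\end{defs}

Suppose that $p\leq e$ and that $\bc_e$ is disjoint from $\FV(p)$, hence from $\FV(e)$. Then $\FV(p\wedge a)=\FV(p)\cup\bc_e$ for every solution $a$, and the distributive or the Frobenius law proves
\begin{equation}\label{split}
p\vdash_{\FV(p)}\bigvee_{a\text{ a solution of }e}\exists\bc_e\,(p\wedge a).
\end{equation}
The following lemma is the heart of the proof. It needs only the inaccessibility of $\kappa$.

\begin{lemma}\label{key}
Let $\phi\nleq\psi$, where $\FV(\psi)\subseteq\FV(\phi)$. Let $E$ be a small named set of tasks whose blocks are disjoint from $\FV(\phi)$. Then there is a formula $p\leq\phi$, with $\FV(p)\subseteq\FV(\phi)\cup\bigcup_{e\in E}\bc_e$, such that $p\nleq\psi$ and no task of $E$ is pending at $p$.
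\end{lemma}

\begin{proof}
Suppose there is no such $p$. Choose a cardinal $\gamma$ with $|E|<\gamma<\kappa$ such that every task of $E$ has at most $\gamma$ solutions. We define formulas $\phi_f$ for $f\in\gamma^\beta$, by recursion on $\beta\leq\gamma$. They will decrease along branches and satisfy:
\begin{quote}
$(*)$\quad each variable in $\FV(\phi_f)\setminus\FV(\phi)$ belongs to $\bc_e$ for some $e\in E$ that $\phi_f$ solves.
\end{quote}
Put $\phi_\emptyset=\phi$, and at a limit level take the conjunction of the predecessors. For the immediate successors $g$ of $f$ there are two cases.
\begin{itemize}
\item If $\phi_f\leq\psi$, put $\phi_g=\phi_f$ and $\bx_g=\emptyset$.
\item If $\phi_f\nleq\psi$, then by our supposition some task $e_f\in E$ is pending at $\phi_f$. It has at least one solution, since otherwise $\phi_f\leq\bot$ and so $\phi_f\leq\psi$. Let $\phi_g$ run through all the formulas $\phi_f\wedge a$ with $a$ a solution of $e_f$, repetitions allowed, and put $\bx_g=\bc_{e_f}$.
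\end{itemize}
A solved task stays solved when the formula decreases, so $(*)$ is preserved at every step. In the second case $\phi_f$ does not solve $e_f$, so by $(*)$ and the disjointness of the blocks, $\bc_{e_f}$ is disjoint from $\FV(\phi_f)$, and \eqref{split} applies. Thus all premises and side conditions of transfinite transitivity hold, and we can prove
\begin{equation}\label{cover}
\phi\vdash_{\FV(\phi)}\bigvee_{f\in\gamma^\gamma}\exists_{\beta<\gamma}\bx_{f|_{\beta+1}}\bigwedge_{\beta<\gamma}\phi_{f|_\beta}.
\end{equation}

Fix $f\in\gamma^\gamma$. No task is chosen twice along $f$, because it is solved at all nodes after the one where it is chosen. As $|E|<\gamma$, the first case must occur: $\phi_{f|_\beta}\leq\psi$ for some $\beta<\gamma$. The blocks quantified in \eqref{cover} are disjoint from $\FV(\phi)\supseteq\FV(\psi)$. So, by the existential rule, the disjunct indexed by $f$ entails $\psi$ in the context $\FV(\phi)$. This holds for every $f$, whence $\phi\leq\psi$, a contradiction.
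\end{proof}

For the rest of this subsection and the next we assume:
\begin{quote}
(H)\quad $\kappa$ is weakly compact and \theory\ has cardinality at most $\kappa$, or $\kappa$ is strongly compact.
\end{quote}
In the first case let $\lambda=\kappa$. In the second let $\lambda=2^\nu$, for any $\nu\geq\kappa$ that bounds the cardinality of \theory. In both cases $\lambda^{<\kappa}=\lambda$.

Enlarge the supply of variables to a union of sets $V_0\subseteq V_1\subseteq\cdots$, where $V_0$ contains the original variables ($\kappa$ of each sort), and $V_0$ and every $V_{n+1}\setminus V_n$ have $\lambda$ variables of each sort. There are then at most $\lambda$ formulas. No new sequent of the original language becomes provable: a derivation is small, so its new variables can be renamed to unused old ones. Call a filter $\Gamma$ \emph{bounded} if $\FV(\Gamma)\subseteq V_n$ for some $n$.

\begin{proposition}\label{extension}
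If $\Gamma$ is a bounded filter, $\psi$ is over $\Gamma$ and $\psi\notin\Gamma$, then there is a bounded prime filter $\Delta\supseteq\Gamma$ with $\psi\notin\Delta$.
\end{proposition}

\begin{proof}
Let $\FV(\Gamma)\subseteq V_n$, and let $L$ be the set of formulas with free variables in $V_{n+1}$. Since $|L|\leq\lambda$, we can name all the tasks in $L$ by blocks from $V_{n+1}\setminus V_n$. (The block $\bc_e$ is allowed to meet $\FV(e)$; Lemma \ref{key} does not exclude this.) It suffices to find $\Delta\subseteq L$ satisfying the following conditions:
\begin{enumerate}[(i)]
\item $\psi\notin\Delta$;
\item $\theta\in\Delta$, for each $\theta\in\Gamma$;
\item if all $\theta_i$ are in $\Delta$ then so is $\theta$, for each inequality $\bigwedge_i\theta_i\leq\theta$ in $L$;
\item if $e$ is in $\Delta$ then so is one of its solutions, for each task $e\in L$.
\end{enumerate}
These are at most $\lambda$ propositional formulas, each of small length, in the letters ``$\theta\in\Delta$''. By compactness we need only satisfy a given small set of them.

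Let $E$ consist of the tasks whose condition (iv) is in this set. Let $\phi$ be the conjunction of the $\theta$ whose condition (ii) is in it, together with $\bz=\bz$ for $\bz=\FV(\psi)$. Then $\phi\in\Gamma$, so $\phi\nleq\psi$ and $\FV(\psi)\subseteq\FV(\phi)\subseteq V_n$. If $p$ is given by Lemma \ref{key}, then $\up p$ satisfies the given conditions.
\end{proof}

If a sequent $\phi\vdash_{\bx}\psi$ of the original language is unprovable, then $\psi$ is over the filter $\up(\phi\wedge(\bx=\bx))$ and does not belong to it. Hence there is a bounded prime filter $\Gamma_0$ with
\begin{equation}\label{root}
\bx\subseteq\FV(\Gamma_0),\qquad\phi\in\Gamma_0,\qquad\psi\notin\Gamma_0.
\end{equation}
For the coherent fragment nothing more is needed.

\begin{thm}[Esp\'indola]\label{cohthm}
Under (H), a $\kappa$-coherent theory \theory\ is complete for \Sets-valued models of cardinality at most $\lambda$.
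\end{thm}

\begin{proof}
Let $\Gamma$ be a prime filter. By \eqref{clauses} and induction, a formula over $\Gamma$ holds in $M_\Gamma$ exactly when it belongs to $\Gamma$. So $M_\Gamma$ is a model of \theory, by Lemma \ref{filters}(a), and it has at most $\lambda$ elements. By \eqref{root}, every unprovable sequent fails in such a model.
\end{proof}

\subsection{Completeness of infinitary intuitionistic first-order logic}

Applying Proposition \ref{extension} to the full logic, we can now argue as in the finitary case.

\begin{thm}[Esp\'indola]\label{main}
Let $\kappa$ be weakly (resp.\ strongly) compact. Every $\kappa$-first-order theory \theory\ of cardinality at most $\kappa$ (resp.\ of any cardinality) is complete for Kripke models.
\end{thm}

\begin{proof}
Let $\phi\vdash_{\bx}\psi$ be unprovable, and take $\Gamma_0$ as in \eqref{root}. Let $K$ be the tree of finite sequences $\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_m$ of bounded prime filters beginning with $\Gamma_0$, ordered by end extension. Write $\Gamma(k)$ for the last entry of $k$ and put $M_k=M_{\Gamma(k)}$. This is a Kripke model.

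\medskip
\noindent\emph{Claim.} For every node $k$ and every formula $\chi$ over $\Gamma=\Gamma(k)$, we have $k\Vdash\chi$ if and only if $\chi\in\Gamma$.
\medskip

We use induction on $\chi$. Atomic formulas, $\bigwedge$, $\bigvee$ and $\exists$ are covered by \eqref{clauses}. Two cases remain.
\begin{enumerate}
\item Let $\chi$ be $\theta\to\eta$. If $\chi\in\Gamma$ and $l\geq k$ forces $\theta$, then $\Gamma(l)$ contains $\theta$ and $\chi$, hence $\eta$, and so $l\Vdash\eta$.

If $\chi\notin\Gamma$, then $\eta\notin\Gamma+\theta$ by Lemma \ref{filters}(b). Proposition \ref{extension} extends $\Gamma+\theta$ to a bounded prime filter omitting $\eta$. Appending it to $k$ gives a node that forces $\theta$ and not $\eta$.

\item Let $\chi$ be $\forall\by\theta$. If $\chi\in\Gamma$ and $l\geq k$, then by Lemma \ref{filters}(a) we have $\theta[\bt/\by]\in\Gamma(l)$ for all $\bt$ over $\Gamma(l)$. So $l$ forces $\theta$ of every tuple in $M_l$.

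If $\chi\notin\Gamma$, let $\FV(\Gamma)\subseteq V_n$ and rename $\by$ to lie in $V_{n+1}\setminus V_n$. Then $\theta$ is over the bounded filter $\Gamma+(\by=\by)$, and is not in it by Lemma \ref{filters}(c). Proposition \ref{extension} extends this filter to a bounded prime filter omitting $\theta$. Appending it to $k$ gives a node that does not force $\theta$ of $[\by]$.
\end{enumerate}
This proves the claim. Together with Lemma \ref{filters}(a), it shows that the axioms of \theory\ are valid in the model. By \eqref{root}, the root forces $\phi$ but not $\psi$ of the tuple $[\bx]$.
\end{proof}

\begin{rmk}\label{signature}
The bound on cardinality need only be imposed on the axioms. Indeed, let $\Sigma_0$ be the part of the signature used by \theory\ and by a given unprovable sequent. Add to \theory\ the sequent $\top\vdash_{\bz}\exists y\top$ whenever $\bz$ and $y$ have sorts in $\Sigma_0$, no sort is repeated in $\bz$, and the full signature has a term with variables in $\bz$ and with the sort of $y$. These sequents are provable in the full signature, and up to renaming there are at most $\kappa$ of them (fewer than $\kappa$ if $\Sigma_0$ is small). So the resulting $\Sigma_0$-theory has a model refuting the given sequent.

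To expand this model, let a sort outside $\Sigma_0$ be a singleton at $k$ if it is the sort of a term whose variables have $\Sigma_0$-sorts inhabited at $k$, and empty otherwise. Whenever all argument sorts of a function symbol are inhabited at a node, its value sort now is too. For each symbol outside $\Sigma_0$, choose a value at each minimal such node, and use the corresponding constant function there and at all later nodes. Let the remaining relations be empty. With one-node trees, the same argument applies to coherent completeness.
\end{rmk}

\subsection{Heyting cardinals}

In \cite[\S3.3]{esp} an inaccessible $\kappa$ is called a \emph{Heyting cardinal} if all $\kappa$-first-order theories of cardinality less than $\kappa$ are complete for Kripke models. The strength of this notion is left open there, between inaccessibility and weak compactness. Since Lemma \ref{key} does not use compactness, we can determine it by the familiar device of restricting to a small fragment.

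\begin{thm}\label{heyting}
Every inaccessible cardinal is a Heyting cardinal.
\end{thm}

\begin{proof}
Theorem \ref{main} covers $\kappa=\omega$, so let $\kappa>\omega$. Let \theory\ be small and let $\phi\vdash_{\bx}\psi$ be unprovable. Choose an infinite $\nu<\kappa$ that bounds the cardinality of \theory, all arities, and the lengths of the axioms and of this sequent, contexts included. Put $\mu=2^\nu$, so that $\mu^\nu=\mu<\kappa$.

This time choose $V_0\subseteq V_1\subseteq\cdots$ among the original variables, with $\bx\subseteq V_0$, and with $\mu$ variables of each sort in $V_0$ and in every $V_{n+1}\setminus V_n$. There are at most $\mu$ terms with variables in $\bigcup_nV_n$. Let $F$ be the set of formulas obtained by substituting such terms for the free variables in a subformula of $\phi$, of $\psi$ or of an axiom. Then $|F|\leq\mu$. Call a filter \emph{$F$-prime} if it satisfies the two conditions of primeness for the tasks in $F$.

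Suppose that $\FV(q)\subseteq V_n$ and that $\eta$ is over $\up q$ but not in it. Name all the tasks of $F$ by blocks from $V_{n+1}\setminus V_n$. They form a small set, so Lemma \ref{key} gives a bounded $F$-prime filter $\up p\supseteq\up q$ omitting $\eta$. Thus Proposition \ref{extension} holds within the class of principal filters, with ``$F$-prime'' in place of ``prime''. In particular there is a bounded principal $F$-prime filter $\Gamma_0$ satisfying \eqref{root}.

Now form the tree of Theorem \ref{main} from bounded principal $F$-prime filters, and restrict the claim to $\chi\in F$. The induction stays within $F$, and it uses primeness only for tasks in $F$. The filters it has to extend are principal, since $\up q+\theta=\up(q\wedge\theta)$. The blocks it has to rename have size at most $\nu$, so they fit in $V_{n+1}\setminus V_n$. The claim therefore holds for $F$. As $F$ contains $\phi$, $\psi$ and all the relevant instances of both sides of each axiom, we obtain a model of \theory\ refuting the sequent.
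\end{proof}

Remark \ref{signature} applies here as well. It also follows that the disjunction and existence properties, derived in \cite[\S3.3]{esp} for Heyting cardinals, need no large cardinal hypothesis beyond inaccessibility.

\subsection{Joyal's theorem}

We finish with the categorical form of completeness, which in \cite{esp} is a step towards Theorem \ref{main}. Recall the syntactic category $\mathcal{C}_{\theory}$ of a $\kappa$-coherent theory (\cite[D1.4]{johnstone}, \cite[\S2.3]{esp}). Its objects are formulas in context $[\bx,\alpha]$, and its arrows are provably functional formulas up to provable equivalence. The subobjects of $[\bx,\alpha]$ are represented by the formulas that provably entail $\alpha$, ordered by provability. The pullback of $[\by,\eta]$ along the arrow given by $\rho(\bx,\by)$ is $[\bx,\exists\by(\rho\wedge\eta)]$.

\begin{thm}[Esp\'indola]
Let $\kappa$ be weakly (resp.\ strongly) compact and \theory\ a $\kappa$-coherent theory of cardinality at most $\kappa$ (resp.\ of any cardinality). Let $\mathcal{M}$ consist of its models of cardinality at most $\kappa$ (resp.\ all its models) and their homomorphisms. Then the evaluation functor $ev:\mathcal{C}_{\theory}\to\Sets^{\mathcal{M}}$ is conservative, and it preserves every right adjoint $\forall_f$ to pullback of subobjects that exists in $\mathcal{C}_{\theory}$.
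\end{thm}

\begin{proof}
An arrow is invertible when the sequents expressing its bijectivity are provable, so conservativity follows from Theorem \ref{cohthm}.

Let $f:[\bx,\alpha]\to[\by,\beta]$ be given by $\rho$, with $\bx$ and $\by$ disjoint, and suppose that $\forall_f[\bx,\theta]=[\by,\delta]$. Let $M\in\mathcal{M}$ and $M\vDash\beta(\bb)$. By the description of $\forall$ in a functor category, we must show that $M\vDash\delta(\bb)$ if and only if, for all $h:M\to N$ in $\mathcal{M}$ and all $\ba$ in $N$,
\[
N\vDash\rho(\ba,h\bb)\quad\text{implies}\quad N\vDash\theta(\ba).
\]
We use the soundness of the rules in \Sets; for transfinite transitivity, one chooses a branch and its witnesses recursively. The direction ``only if'' holds because $\rho\wedge\delta\vdash_{\bx\by}\theta$ is provable and homomorphisms preserve $\kappa$-coherent formulas.

Suppose that $M\nvDash\delta(\bb)$. We may take $\lambda\geq|M|$. Choose a set $X$ with $\by\subseteq X\subseteq V_0\setminus\bx$ and a sort-preserving surjection $X\to M$ sending $\by$ to $\bb$. The formulas with free variables in $X$ that are true under this assignment form a filter $\Gamma$. Put $\Gamma'=\Gamma+(\rho\wedge(\bx=\bx))$.

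If $\theta\in\Gamma'$, then $p\wedge\rho\vdash_{\bx\by\bu}\theta$ is provable for some $p\in\Gamma$, where $\bu=\FV(p)\setminus\by$. The pullback of $[\by,\beta\wedge\exists\bu\,p]$ along $f$ then lies below $[\bx,\theta]$. By adjunction $\beta\wedge\exists\bu\,p\vdash_{\by}\delta$ is provable, contrary to $M\nvDash\delta(\bb)$. So $\theta\notin\Gamma'$, and Proposition \ref{extension} gives a prime filter $\Delta\supseteq\Gamma'$ omitting $\theta$.

By the proof of Theorem \ref{cohthm}, $N=M_\Delta$ belongs to $\mathcal{M}$. Since $\Delta$ contains all the atomic facts of $M$, sending the value of $v\in X$ to $[v]$ defines a homomorphism $h:M\to N$. For $\ba=[\bx]$ we have $N\vDash\rho(\ba,h\bb)$ and $N\nvDash\theta(\ba)$.
\end{proof}

\end{document}
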